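\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bL}{\mathbf L}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}

\begin{document}

\title{Dense Pseudofinite Subgroups and Algebraicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a simple group of finite Morley rank with a definably dense pseudofinite subgroup is an algebraic group over an algebraically closed field. In particular, the conjecture of Hrushovski and U\u gurlu that generic automorphisms of simple groups of finite Morley rank have pseudofinite groups of fixed points implies the Cherlin--Zilber conjecture. As the converse is known, the two conjectures are equivalent.
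\end{abstract}

\maketitle

\section*{Introduction}
According to the Cherlin--Zilber conjecture, an infinite simple group of finite Morley rank is algebraic over an algebraically closed field. It implies the \emph{Principal Conjecture}, formulated by U\u gurlu \cite{Ug} following Hrushovski \cite{Hr}, that the fixed points of a generic automorphism of such a group form a pseudofinite group. The reverse implication is the goal of a programme begun in \cite{Ug} and continued in \cite{KU,KUK}; to our knowledge the group had so far been identified only in Pr\"ufer $2$-rank $1$. We shall prove this implication in general (Corollary \ref{c:principal}). In fact no automorphism is needed: any definably dense pseudofinite subgroup makes a simple group of finite Morley rank algebraic (Theorem \ref{t:main}).

The method has parallels in Wagner's work on dimensional groups \cite{Wa}. There, model-theoretic rank and pseudofinite counting are instances of one notion of dimension, commutative subgroups are shown to be large by counting along fibres, and rings of automorphisms give rise to definable fields. Here one group will carry both dimensions at once, and we transfer the largeness of a torus from one to the other. The classification of the finite simple groups is used once, in Proposition \ref{p:reduction}.

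\section{Dimension and Density}
Groups of finite Morley rank may carry additional structure, and \emph{definable} means interpretable with parameters. For background see \cite{BN,Po}. We write $\rk$ for Morley rank, with $\rk\emptyset=-\infty$. It is definable in families, satisfies $\rk(X\times X')=\rk X+\rk X'$, and has the property called \emph{fibration} in \cite{Wa}: if all fibres of a definable surjection $X\to X'$ have rank at least $n$, then $\rk X\ge\rk X'+n$.

\begin{definition}
Let $\Gamma$ be a group of finite Morley rank and $S$ an arbitrary subgroup. The \emph{hull} $d(S)$ is the smallest definable subgroup containing $S$; it exists by the descending chain condition. We call $S$ \emph{dense} if $d(S)=\Gamma$.
\end{definition}

\begin{remark}\label{r:hull}
The following standard properties will be used freely.
\begin{itemize}
\item If $f$ is a definable homomorphism on $\Gamma$, then $f(d(S))=d(f(S))$.
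\item If $T$ normalises $S$, then $d(T)$ normalises $d(S)$. If $S$ is abelian, so is $d(S)$.
\item The hull is definable over $S$, and the same formula defines the hull of $S$ in any elementary extension. So $S$ remains dense in elementary extensions.
\item If $\Gamma$ is infinite and simple, so are its elementary extensions, by Zilber's indecomposability theorem.
\end{itemize}
\end{remark}

For a non-empty definable $X\subseteq\Gamma$, consider the definable set
$$E_X=\{g\in\Gamma:\rk(X\cap gX)=\rk X\}.$$

\begin{lemma}\label{l:overlap}
$\rk E_X\le\rk X$.
\end{lemma}
\begin{proof}
The set $\{(g,x):g\in E_X,\ x\in X\cap gX\}$ has rank at least $\rk E_X+\rk X$ by fibration, and injects into $X\times X$ via $(g,x)\mapsto(x,g^{-1}x)$.
\end{proof}

The next lemma is a known property of subgroups of stable groups (compare \cite{Wa90}); in finite rank its proof is short.

\begin{lemma}\label{l:cover}
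If $S$ is dense in $\Gamma$, then every definable $X$ with $S\subseteq X\subseteq\Gamma$ has rank $\rk\Gamma$.
\end{lemma}
\begin{proof}
We may choose $X\supseteq S$ of minimal rank, and of minimal degree for that rank. If $s\in S$, then $X\cap sX$ contains $S$, so it has the same rank and degree as $X$ and $sX$. Hence $S$ lies in the definable subgroup
$$\{g\in\Gamma:\rk(X\mathbin{\triangle}gX)<\rk X\},$$
which must be $\Gamma$. Thus $E_X=\Gamma$, and Lemma \ref{l:overlap} applies.
\end{proof}

We now bring in the second dimension.

\begin{definition}
Let $S=\prod_\U S_i$ be an ultraproduct of finite groups. For an internal subset $V=\prod_\U V_i$ put $\mu(V)=\lim_\U|V_i|/|S_i|$. This is a finitely additive, translation invariant probability measure. We call $V$ \emph{wide} if $\mu(V)>0$.
\end{definition}

Equivalently, $V$ and $S$ have the same fine pseudofinite dimension, so the terminology agrees with \cite{Wa}. The comparison of counting with rank goes back to Larsen and Pink \cite{LP}, and in model theory to Hrushovski and Wagner \cite{HW}. In the version we need, the embedding of $S$ is arbitrary, so a definable subset of $\Gamma$ need not meet $S$ in an internal set.

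\begin{proposition}\label{p:transfer}
Let $S$ be an ultraproduct of finite groups, embedded as a dense subgroup in a group $\Gamma$ of finite Morley rank. If a definable $X\subseteq\Gamma$ contains a wide subset of $S$, then $\rk X=\rk\Gamma$.
\end{proposition}
\begin{proof}
Take $X$ of minimal rank containing some wide $V\subseteq S$, and suppose $\rk X<\rk\Gamma$. Then $\rk E_X<\rk\Gamma$ by Lemma \ref{l:overlap}, so by Lemma \ref{l:cover} finitely many translates of $E_X$ cannot cover $S$. We can therefore choose $(s_j:j<\omega)$ in $S$ with $s_k\notin s_jE_X$ for all $j<k$.

The sets $s_jV$ all have the same positive measure, so $\mu(s_jV\cap s_kV)>0$ for some $j<k$. Put $s=s_j^{-1}s_k$. Then $X\cap sX$ contains the wide set $V\cap sV$. But $s\notin E_X$, whence $\rk(X\cap sX)<\rk X$, contradicting minimality.
\end{proof}

Combined with the usual rank computation for a union of conjugates, this gives our main tool. It plays the part of the double count in \cite[Section 4]{Wa}.

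\begin{cor}\label{c:large}
Let $S$ and $\Gamma$ be as in Proposition \ref{p:transfer}, and let $T$ be a subgroup of $S$ such that $T^S=\bigcup_{s\in S}T^s$ contains a wide set. Then $d(T)$ has finite index in every definable abelian subgroup $C$ of $\Gamma$ containing $T$.
\end{cor}
\begin{proof}
Put $D=d(T)\le C$ and $X=\bigcup_{g\in\Gamma}D^g$. Then $\rk X=\rk\Gamma$ by Proposition \ref{p:transfer}. Consider the surjection $D\times\Gamma\to X$ given by $(x,g)\mapsto x^g$. Its fibre over $x^g$ contains $\{x\}\times Cg$, so fibration yields
$$\rk D+\rk\Gamma\ge\rk X+\rk C=\rk\Gamma+\rk C.$$
Hence $\rk D=\rk C$.
\end{proof}

\section{Pseudofinite Groups of Lie Type}
A group is \emph{pseudofinite} if it is infinite and elementarily equivalent to an ultraproduct of finite groups. The following reduction is essentially due to U\u gurlu \cite{Ug}, who treats groups of fixed points. We include a proof, as we only assume density; compare also \cite[Section 5]{Wa}.

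\begin{proposition}\label{p:reduction}
Let $G$ be a simple group of finite Morley rank with a dense pseudofinite subgroup $P$. Then some elementary extension of $G$ has a dense subgroup $S=\prod_\U S_i$, where the $S_i$ are finite simple groups of one fixed, possibly twisted, Lie type.
\end{proposition}
\begin{proof}
By the Keisler--Shelah theorem, some ultrapower of $P$ is isomorphic to an ultraproduct of finite groups. It contains $P$, and so is dense in the corresponding ultrapower of $G$. We may thus assume $P=\prod_\U P_i$ with all $P_i$ finite and non-trivial.

A non-trivial normal subgroup of a dense subgroup is again dense, since its hull is normal in $G$. Let $N_i$ be a minimal normal subgroup of $P_i$, and $S_i$ a simple direct factor of $N_i$. Then $\prod_\U N_i$ is normal in $P$, and $S=\prod_\U S_i$ is normal in $\prod_\U N_i$. Hence $S$ is dense, and in particular infinite and non-abelian.

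By stability, there is a finite bound on the length of chains of centralisers in $G$. If $M_1,\ldots,M_k$ are pairwise commuting non-abelian subgroups, then the groups $C_G(M_1\cdots M_j)$ form a strictly decreasing chain, so $k$ is bounded. By \L o\'s' theorem, the same bound holds in almost all $S_i$. This excludes alternating groups of unbounded degree and classical groups of unbounded rank. As $S$ is infinite, the classification of the finite simple groups shows that almost all $S_i$ are of the same Lie type.
\end{proof}

Fix an irreducible root system $\Phi$ with Weyl group $W$, root lattice $\Lambda$ and highest root $\alpha$. Let $\bL$ be the adjoint Chevalley group of type $\Phi$, with maximal torus $\bT$, root subgroups $\bU_\gamma$, and opposite maximal unipotent subgroups $\bU$ and $\bU^-$. Thus $\Lambda$ is the character group of $\bT$; we give it a $W$-invariant Euclidean norm in which the shortest non-zero vectors have length $1$. Fixed points of an endomorphism $\varphi$ are denoted by a superscript.

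\begin{fact}[{\cite[Chapters 1 and 3]{Ca}, \cite[Chapter 2]{GLS}}]\label{f:lie}
Let $S_0$ be a sufficiently large finite simple group of Lie type in characteristic $p$, possibly twisted, whose untwisted root system is $\Phi$. Then there are an endomorphism $\varphi$ of $\bL=\bL(\overline{\F}_p)$ and a real number $q>1$, tending to infinity with $|S_0|$, with the following properties.
\begin{enumerate}
\item $S_0$ is the subgroup generated by the $p$-elements of $\bL^\varphi$. Its index in $\bL^\varphi$ is bounded by a constant $c$ depending only on $\Phi$.
\item $\varphi$ stabilises $\bT$, $\bU$ and $\bU^-$, and acts on $\Lambda\otimes\mathbb R$ as $q$ times an isometry. A character is trivial on $\bT^\varphi$ if and only if it lies in $(\varphi-1)\Lambda$.
\item For every simple root $\gamma$, some element of $\bU^\varphi$ has a non-trivial component in $\bU_\gamma$, and some element of $(\bU^-)^\varphi$ has a non-trivial component in $\bU_{-\gamma}$.
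\item Unless $S_0$ is a Suzuki or Ree group, $q$ is a power of $p$, and $\bU_\alpha$ has a parametrisation $x_\alpha$ with $\varphi(x_\alpha(a))=x_\alpha(a^q)$.
\item If $S_0$ is a Suzuki or Ree group, then $p\le3$ and $q^2=p^{2n+1}$ for some $n$. If $\beta$ is the highest short root, $\varphi$ interchanges the commuting subgroups $\bU_\alpha$ and $\bU_\beta$. They have parametrisations with
$$\varphi(x_\alpha(a))=x_\beta(a^r)\qquad\mbox{and}\qquad\varphi^2(x_\alpha(a))=x_\alpha(a^{q^2}),$$
where $r\in\{p^n,p^{n+1}\}$.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{Pt}]\label{f:simple}
An ultraproduct of finite simple groups of one fixed, possibly twisted, Lie type is simple.
\end{fact}

From now on, $S=\prod_\U S_i$ denotes an infinite ultraproduct of this kind. Let $p_i$, $q_i$ and $\varphi_i$ be the data attached to $S_i$ by Fact \ref{f:lie}, so that $\lim_\U q_i=\infty$. Put $\Omega=\prod_\U\overline{\F}_{p_i}$. Then $S\le\bL(\Omega)$, and we set
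$$T_i=S_i\cap\bT(\overline{\F}_{p_i})\qquad\mbox{and}\qquad T=\prod\nolimits_\U T_i.$$

\begin{lemma}\label{l:torus}
Every non-zero $\lambda\in\Lambda$ takes infinitely many values on $T$, and $T^S$ is wide in $S$.
\end{lemma}
\begin{proof}
Let $n_i$ be the order of the cyclic group $\lambda(\bT^{\varphi_i})$. Then $n_i\lambda=(\varphi_i-1)\nu$ for some non-zero $\nu\in\Lambda$, whence
$$n_i\|\lambda\|\ge(q_i-1)\|\nu\|\ge q_i-1.$$
As $|\lambda(T_i)|\ge n_i/c$, the first assertion follows.

Let $R_i$ be the set of elements of $T_i$ at which no root takes the value $1$. The proportion of $T_i$ outside $R_i$ is at most $\sum_{\gamma\in\Phi}|\gamma(T_i)|^{-1}$, so $|R_i|\ge\frac12|T_i|$ for almost all $i$. The connected centraliser in $\bL$ of any $t\in R_i$ is $\bT$. Hence $t^s\in\bT$ implies that $s$ normalises $\bT$. It follows that the map $R_i\times S_i\to S_i$ given by $(t,s)\mapsto t^s$ has fibres of size at most $|N_{S_i}(\bT)|\le|W|\,|T_i|$. Therefore $|T_i^{S_i}|\ge|S_i|/(2|W|)$ for almost all $i$.
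\end{proof}

\begin{lemma}\label{l:root}
There are an infinite subfield $F$ of $\Omega$ containing $\alpha(T)$ and an injective homomorphism $z:F^+\to S$ such that
$$t\,z(a)\,t^{-1}=z(\alpha(t)a)\qquad\mbox{for all $t\in T$ and $a\in F$.}$$
Moreover, one of the following holds:
\begin{enumerate}
\item $z(a)=x_\alpha(a)$ for all $a\in F$.
\item $F$ has characteristic $p>0$ and $z(a)=x_\alpha(a)x_\beta(\theta(a))$ for all $a\in F$, where $\theta$ is an automorphism of $F$ whose square is the Frobenius $a\mapsto a^p$ or its inverse.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (4) of Fact \ref{f:lie} put $F_i=\F_{q_i}$ and $z_i=x_\alpha$. Then $z_i(F_i)$ is the group of fixed points of $\varphi_i$ in $\bU_\alpha$. In case (5) put $F_i=\F_{q_i^2}$, $\theta_i(a)=a^r$ and $z_i(a)=x_\alpha(a)x_\beta(\theta_i(a))$. Then $z_i(F_i)$ is the group of fixed points of $\varphi_i$ in $\bU_\alpha\bU_\beta$, and $\theta_i^2$ is as required, since $r^2=q_i^2p^{\pm1}$.

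In both cases $z_i(F_i)$ consists of $p_i$-elements, and so lies in $S_i$. It is normalised by $T_i$, and conjugation by $t$ multiplies the coordinate in $\bU_\alpha$ by $\alpha(t)$. Now take ultraproducts.
\end{proof}

\section{Fields and Linear Groups}
\subsection{Linearisation} We need two classical results, due to Macintyre and Zilber. Versions for general dimensions can be found in \cite[Section 3]{Wa}.

\begin{fact}[{\cite[Chapters 8 and 9]{BN}}]\label{f:field}
The following hold in a group of finite Morley rank.
\begin{enumerate}
\item An infinite definable field is algebraically closed, and has no proper infinite definable subring.
\item Let $H$ be a definable abelian group acting definably on an infinite definable abelian group $A$. Suppose that $H/C_H(A)$ is infinite, and that $A$ has no proper infinite definable $H$-invariant subgroup. Then there are a definable field $K$, a definable isomorphism $A\cong K^+$ and a definable homomorphism $\chi:H\to K^\times$ such that each $h\in H$ acts as multiplication by $\chi(h)$.
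\end{enumerate}
\end{fact}

\begin{remark}\label{r:scalars}
If $V$ is a definable additive subgroup of a definable field $K$, then $\{b\in K:bV\subseteq V\}$ is a definable subring. So if $V$ is stable under infinitely many scalars, it is $\{0\}$ or $K$. In particular, every infinite subfield is dense in $K^+$.
\end{remark}

An embedding of $S$ into a group of finite Morley rank produces a field, together with a definable trace of the root $\alpha$.

\begin{proposition}\label{p:field}
Let $G$ be an $|\Omega|^+$-saturated group of finite Morley rank containing $S$. Then there are a field $K$ definable in $G$, a field embedding $\iota:\Omega\to K$, and a definable homomorphism $\chi:d(T)\to K^\times$ with $\chi(t)=\iota(\alpha(t))$ for all $t\in T$.
\end{proposition}
\begin{proof}
Put $H=d(T)$ and $A=d(z(F))$. These are abelian groups, $A$ is infinite, and $H$ acts on $A$ by conjugation. So every element $e$ of the group ring $\Z[T]$ acts on $A$ as a definable endomorphism. Extend $\alpha$ to a ring homomorphism $\Z[T]\to F$. By Lemma \ref{l:root}, $e$ acts on $z(F)\cong F^+$ as multiplication by $\alpha(e)$.

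If $\alpha(e)=0$, the kernel of $e$ contains $z(F)$, and hence is $A$. If $\alpha(e)\ne0$, the image of $e$ contains $z(F)$, and hence is $A$; by rank, the kernel of $e$ is then finite. Let $A_0$ be a minimal infinite definable $H$-invariant subgroup of $A$. It follows that
$$e\mbox{ annihilates }A_0\qquad\Leftrightarrow\qquad\alpha(e)=0.$$
In particular, two elements of $T$ with different values under $\alpha$ act differently on $A_0$, so $H/C_H(A_0)$ is infinite by Lemma \ref{l:torus}.

Let $K$ and $\chi$ be given by Fact \ref{f:field} for the action of $H$ on $A_0$. By the equivalence above, the ring homomorphisms $\Z[T]\to\Omega$ and $\Z[T]\to K$ induced by $\alpha$ and $\chi$ have the same kernel. Hence $\alpha(t)\mapsto\chi(t)$ defines an embedding into $K$ of the subring of $\Omega$ generated by $\alpha(T)$. Since $K$ is algebraically closed, and $|K|>|\Omega|$ by saturation, this extends to an embedding of $\Omega$.
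\end{proof}

\subsection{Linear groups} The field $K$ may carry additional structure, so $\bL(K)$ may have definable subgroups which are not Zariski closed. We check that none of them is the hull of $S$.

\begin{proposition}\label{p:linear}
Let $K$ be a field definable in a group of finite Morley rank, and containing $\Omega$ as a subfield. Then $S$ is dense in $\bL(K)$.
\end{proposition}
\begin{proof}
All hulls in this proof are taken in $\bL(K)$. Put $L=d(S)$.

\begin{claim}
The group $d(z(F))$ is Zariski closed and connected.
\end{claim}
\begin{proof}[Proof of Claim]
In case (1) of Lemma \ref{l:root}, it equals $\bU_\alpha(K)$ by Remark \ref{r:scalars}. In case (2), identify $\bU_\alpha(K)\bU_\beta(K)$ with $K^2$, and let $V$ be the hull of the graph of $\theta$. We show that $V=K^2$.

By Remark \ref{r:scalars}, $V$ projects onto both coordinates. It is stable under multiplication by $(b,\theta(b))$ for all $b\in F$, so its intersection with either axis is trivial or the whole axis. If $V$ contains an axis, we are done. Otherwise $V$ is the graph of a definable additive bijection $f:K\to K$ extending $\theta$.

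A definable additive map on $K$ which vanishes on $F$ is zero, as $F$ is dense. Applying this to $f(ab)-f(a)f(b)$, first in the variable $a$ for fixed $b\in F$, and then in $b$ for fixed $a\in K$, we see that $f$ is a field automorphism. For the same reason $f^2$ is the Frobenius of $K$ or its inverse. But $K$ contains $\F_{p^2}$, on which $f^2$ is the identity and the Frobenius is not. This contradiction proves the claim.
\end{proof}

A subgroup generated by closed connected subgroups is closed, so the $S$-conjugates of $d(z(F))$ generate a Zariski closed subgroup of $L$. This subgroup is definable, and contains $S$ by Fact \ref{f:simple}. Hence it equals $L$, and $L$ is Zariski closed.

By Lemma \ref{l:torus}, no non-zero character of $\bT$ is trivial on $T$. Thus $T$ is Zariski dense in $\bT(K)$, and $\bT(K)\le L$. Now $L\cap\bU(K)$ is a closed subgroup of $\bU(K)$ normalised by $\bT(K)$, and is therefore the product of the root subgroups it contains \cite[Proposition 14.4]{Bo}. By Fact \ref{f:lie}(1) and (3), it contains $\bU_\gamma(K)$ for every simple root $\gamma$. Similarly $L$ contains $\bU_{-\gamma}(K)$. These subgroups generate $\bL(K)$.
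\end{proof}

\section{Simple Groups with a Dense Pseudofinite Subgroup}
We now have two dense embeddings of $S$, one in the given group and one in an algebraic group. That an abstract embedding of a Chevalley group should be explained by an embedding of fields is the idea behind the theorem of Borel and Tits \cite{BT}, where the target is known to be algebraic. Here we have to show that it is.

\begin{theorem}\label{t:main}
Let $G$ be a simple group of finite Morley rank, and suppose that some elementary extension of $G$ has a dense pseudofinite subgroup. Then $G$ is definably isomorphic to $\bL(K)$ for some simple adjoint Chevalley group $\bL$ and some definable algebraically closed field $K$.
\end{theorem}
\begin{proof}
The conclusion descends from an elementary extension to $G$. Indeed, $\bL$ is given by polynomial equations over $\Z$, so it is a first-order condition on the parameters that given formulas define a field $K$ and an isomorphism $G\cong\bL(K)$. Such a $K$ is infinite, whence algebraically closed. By Proposition \ref{p:reduction} and Remark \ref{r:hull}, we may therefore assume that $G$ has a dense subgroup $S$ as in Section 2, and is $|\Omega|^+$-saturated.

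Let $H$ be the hull of $T$ in $G$, and let $K$, $\iota$ and $\chi:H\to K^\times$ be given by Proposition \ref{p:field}. Then $\iota$ induces an embedding $\rho:S\to\bL(K)$ with
$$\chi(t)=\alpha(\rho(t))\qquad\mbox{for all }t\in T.$$
By Proposition \ref{p:linear}, $\rho(S)$ is dense in $\bL(K)$. Consider the diagonal embedding
$$\Delta:S\to G\times\bL(K),\qquad s\mapsto(s,\rho(s)),$$
and put $\Gamma=d(\Delta(S))$. Then $\Gamma$ projects onto both factors, so its intersection with either factor is normal in that factor. As both are simple, either $\Gamma=G\times\bL(K)$, or $\Gamma$ is the graph of an isomorphism $G\to\bL(K)$. In the second case we are done.

Suppose $\Gamma=G\times\bL(K)$. Then $C=H\times\bT(K)$ is a definable abelian subgroup of $\Gamma$ containing $\Delta(T)$. Since $T^S$ is wide by Lemma \ref{l:torus}, Corollary \ref{c:large} shows that $d(\Delta(T))$ has finite index in $C$. On the other hand, the definable homomorphism
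$$C\to K^\times,\qquad(h,y)\mapsto\chi(h)^{-1}\alpha(y)$$
is surjective, and its kernel contains $\Delta(T)$. So $d(\Delta(T))$ has infinite index in $C$, a contradiction.
\end{proof}

\begin{remark}
The proof also identifies the embedding: the isomorphism carries $S$ to its natural copy in $\bL(K)$. Conversely, if $K$ is a sufficiently saturated infinite definable field, it contains a field $\Omega$ as in Section 2, so $\bL(K)$ has a dense pseudofinite subgroup by Proposition \ref{p:linear}. The hypothesis of Theorem \ref{t:main} is thus necessary as well as sufficient.
\end{remark}

Thomas \cite{Th} showed that an infinite simple locally finite group of finite Morley rank is algebraic. It is enough that a dense subgroup be locally finite.

\begin{cor}
An infinite simple group of finite Morley rank with a dense locally finite subgroup is algebraic.
\end{cor}
\begin{proof}
Let $P$ be dense and locally finite in $G$. For finite $i\subseteq P$ put $P_i=\langle i\rangle$, and let $\U$ be an ultrafilter containing $\{i:x\in i\}$ for every $x\in P$. Then $\prod_\U P_i$ is a subgroup of the ultrapower $G^\U$ containing $P$, so it is dense and pseudofinite.
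\end{proof}

There is also a finitary version, in the spirit of the sufficiently general finite subgroups of \cite{LP}.

\begin{cor}
Let $G$ be an infinite simple group of finite Morley rank which is not algebraic. Then there is a uniformly definable family of proper subgroups of $G$ such that every finite subgroup lies in a member of the family.
\end{cor}
\begin{proof}
Otherwise, for every finite set $i$ of formulas $\psi(x,\bar y)$ there is a finite $P_i\le G$ which lies in no proper subgroup defined by an instance of a formula in $i$. Let $\U$ be an ultrafilter containing $\{i:\psi\in i\}$ for every $\psi$. By \L o\'s' theorem, $\prod_\U P_i$ is dense in $G^\U$. It is then infinite, whence pseudofinite, contradicting Theorem \ref{t:main}.
\end{proof}

\section{Automorphisms}
Let $G$ be an infinite simple group of finite Morley rank. Adding predicates for the $\emptyset$-definable relations, we may assume that its theory has quantifier elimination.

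\begin{definition}
An automorphism $\sigma$ of $G$ is \emph{generic} if $(G,\sigma)$ is existentially closed among the models of the theory of $G$ with an automorphism. Following \cite{Ug}, a group automorphism $\sigma$ is \emph{tight} if $\Fix(\sigma)\cap H$ is dense in $H$ for every connected definable $\sigma$-invariant subgroup $H$. It is \emph{supertight} \cite{KU} if all its positive powers are tight, and the groups of fixed points in every infinite such $H$ strictly increase along proper divisibility of the exponents.
\end{definition}

Karhum\"aki and U\u gurlu \cite{KU} identified $G$ with $\mathrm{PGL}_2(K)$ when it has Pr\"ufer $2$-rank $1$ and a supertight automorphism all of whose positive powers have pseudofinite groups of fixed points. For algebraicity we need neither an assumption on the Sylow $2$-subgroups nor one on the powers.

\begin{cor}\label{c:tight}
If $G$ has a tight automorphism $\sigma$ such that $\Fix(\sigma)$ is pseudofinite, then $G$ is algebraic.
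\end{cor}
\begin{proof}
As $G$ is connected, $\Fix(\sigma)$ is dense in $G$. Apply Theorem \ref{t:main}.
\end{proof}

Kowalski and U\u gurlu Kowalski \cite{KUK} recently proved that generic automorphisms are supertight. We only use the following weak form of this, which has a direct proof.

\begin{lemma}\label{l:generic}
If $\sigma$ is a generic automorphism of $G$, then $\Fix(\sigma)$ is dense.
\end{lemma}
\begin{proof}
Let $H$ be a proper definable subgroup. Since $G$ is connected, it has a unique generic type over $G$. This type is $\sigma$-invariant and does not contain the formula $x\in H$. If $g$ realises it, then $\sigma\cup\{(g,g)\}$ is an elementary map, and extends to an automorphism of some elementary extension of $G$. By existential closedness, $\sigma$ has a fixed point in $G\setminus H$.
\end{proof}

\begin{cor}\label{c:principal}
If $G$ has a generic automorphism with a pseudofinite group of fixed points, then $G$ is algebraic. In particular, the Principal Conjecture implies the Cherlin--Zilber conjecture.
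\end{cor}
\begin{proof}
The first assertion follows from Lemma \ref{l:generic} and Theorem \ref{t:main}. For the second, the theory of models with an automorphism is inductive, so any $G$ has an elementary extension $G^*$ with a generic automorphism $\sigma$. The Principal Conjecture says that $\Fix(\sigma)$ is pseudofinite. It is dense in $G^*$ by Lemma \ref{l:generic}, so $G$ is algebraic by Theorem \ref{t:main}.
\end{proof}

\begin{remark}
The converse implication is known. It rests on the fact that the fixed field of a generic automorphism of an algebraically closed field is pseudofinite \cite{CH,Ma}; see \cite{Ug}. The two conjectures are therefore equivalent. We do not claim to prove either of them.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bo} A. Borel, \emph{Linear algebraic groups}, second edition, Springer, 1991.

\bibitem{BT} A. Borel and J. Tits, Homomorphismes ``abstraits'' de groupes alg\'ebriques simples, \emph{Ann. of Math.} 97 (1973), 499--571.

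\bibitem{BN} A. Borovik and A. Nesin, \emph{Groups of finite Morley rank}, Oxford University Press, 1994.

\bibitem{Ca} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem{CH} Z. Chatzidakis and E. Hrushovski, Model theory of difference fields, \emph{Trans. Amer. Math. Soc.} 351 (1999), 2997--3071.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, American Mathematical Society, 1998.

\bibitem{Hr} E. Hrushovski, Pseudo-finite fields and related structures, in \emph{Model theory and applications}, Quad. Mat. 11 (2002), 151--212.

\bibitem{HW} E. Hrushovski and F. O. Wagner, Counting and dimensions, in \emph{Model theory with applications to algebra and analysis, Vol. 2}, Cambridge University Press, 2008, 161--176.

\bibitem{KU} U. Karhum\"aki and P. U\u gurlu, Small groups of finite Morley rank with a supertight automorphism, \emph{J. Pure Appl. Algebra}.

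\bibitem{KUK} P. Kowalski and P. U\u gurlu Kowalski, On generic and supertight automorphisms, arXiv:2604.20415, 2026.

\bibitem{LP} M. Larsen and R. Pink, Finite subgroups of algebraic groups, \emph{J. Amer. Math. Soc.} 24 (2011), 1105--1158.

\bibitem{Ma} A. Macintyre, Generic automorphisms of fields, \emph{Ann. Pure Appl. Logic} 88 (1997), 165--180.

\bibitem{Pt} F. Point, Ultraproducts and Chevalley groups, \emph{Arch. Math. Logic} 38 (1999), 355--372.

\bibitem{Po} B. Poizat, \emph{Stable groups}, American Mathematical Society, 2001.

\bibitem{Th} S. Thomas, \emph{Classification theory of simple locally finite groups}, Ph.D. thesis, University of London, 1983.

\bibitem{Ug} P. U\u gurlu, Pseudofinite groups as fixed points in simple groups of finite Morley rank, \emph{J. Pure Appl. Algebra} 217 (2013), 892--900.

\bibitem{Wa90} F. O. Wagner, Subgroups of stable groups, \emph{J. Symbolic Logic} 55 (1990), 151--156.

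\bibitem{Wa} F. O. Wagner, Dimensional groups and fields, arXiv preprint, 2015.

\end{thebibliography}

\end{document}
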